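\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
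\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}
\title[Invariant vector fields on symmetric spaces]{Vector fields on a
symmetric space $G/K$ invariant under a spherical subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symmetric space $G/K$ of a simple, simply connected complex group,
Agricola and Goodman found free generators for a localization of the module of
$K$-invariant vector fields. We construct explicit generators, with no
localization, for the module $\X(G/K)^H$ of $H$-invariant regular vector
fields, where $G$ is any connected reductive group and $H$ is any spherical
subgroup. When $H$ is a second symmetric subgroup, the module is determined up
to isomorphism. It is free if and only if the algebra of $H$-invariant
functions on $G/K$ is regular, and in that case our generators are a basis.
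The two involutions need not commute. For $H=K$ the Lie algebra of invariant
vector fields is determined for all $G$ and $K$. This includes the commutation
relations in the hermitian case, which had been left open.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group and $K$ a symmetric subgroup.
For a closed subgroup $H\subset G$, the $H$-invariant regular vector fields on
$G/K$ form a Lie algebra $\X(G/K)^H$, which is also a module over
$\J_H=\C[G/K]^H$. Agricola and Goodman studied the case $H=K$. Assuming $G$
simple and simply connected, they showed \cite[Theorem 2.2]{AG} that the
gradients $X_i$ of the basic invariants, together with their images $Y_i$ under
the complex structure in the hermitian case, become a basis once a suitable
$\psi\in\J_K$ is inverted. They removed the localization for the conjugation
action, and they left the commutators $[X_i,Y_j]$ undetermined
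\cite[Remark 3.3]{AG}.

In this paper we dispense with the localization, with the hypotheses on $G$,
and with the requirement $H=K$. Theorem~\ref{gen.thm} gives explicit generators
of $\X(G/K)^H$ for every spherical subgroup $H$. They are indexed by coweights
and roots, and their highest weights are the minimal solutions of a system of
linear congruences and inequalities. If $G$ is simply connected and $H$ is the
fixed group of any second involution, they form a free basis
(Theorem~\ref{free.thm}). For arbitrary $G$ and arbitrary symmetric $H$ we show
that $\X(G/K)^H$ is a direct sum of explicit monomial modules, and that it is
free exactly when $\J_H$ is regular (Theorem~\ref{two.thm}). For $H=K$ it
follows that one can take $\psi=1$ (Theorem~\ref{KK.thm}).

The method is to treat all vector fields first and to take invariants
afterwards. In Section~\ref{vf.sec} we construct a basis of the highest weight
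vectors in $\X(G/K)$ whose values at the base point have a triangular form. In
Section~\ref{inv.sec} this form is used to control products of invariant fields
with invariant functions.

Section~\ref{lie.sec} concerns the Lie algebra structure. We show that
$\X(G/K)^K$ is always a semidirect product of the Weyl group invariant vector
fields on a torus with an explicit abelian ideal (Theorem~\ref{lie.thm}). In
the hermitian case this yields closed commutation relations that depend only on
the rank (Corollary~\ref{herm.cor}). For $H\ne K$ we determine only the leading
terms of commutators, and for nonsymmetric $H$ our condition for freeness is
only a sufficient one. Section~\ref{exa.sec} contains examples, one of which
shows that freeness fails if $K$ is merely spherical.

Several earlier results are close to ours. Kaneda \cite{Kaneda} decomposed the
$1$-forms on every simply connected irreducible compact symmetric space, so the
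multiplicities in Theorem~\ref{hw.thm} are not new in that case. We give a full
proof because we need the highest weight vectors themselves, for arbitrary $G$
and $K$. It rests on Kostant's branching law \cite{Kostant} and on \cite{PRV}.
Working with leading terms is the deformation method of invariant theory
\cite{Panyushev}. For the linear action of $K$ on the tangent space, the
analogues of $X_i$ and $Y_i$ were treated by Ra\"{\i}s and by Sliman-Bouattour
\cite{Sliman}; see \cite{BK}. In the smooth category, invariant fields
orthogonal to the orbits of a polar action are described by Michor's theorem
\cite{Michor}. That theorem does not cover the remaining fields, which for
$H\neq K$ occur even when both groups are semisimple (Example~\ref{e6.exa}).
Helminck and Schwarz \cite{HS} decided when $\J_H$ is regular for commuting
involutions of a semisimple group. Our description of $\J_H$ as a monoid
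algebra is modelled on multiplicative invariant theory \cite{Lorenz}.

\section{Vector fields on $G/K$}\label{vf.sec}

\subsection{Notation}

By a \emph{symmetric subgroup} of $G$ we mean any closed subgroup $K$ whose Lie
algebra $\fk$ is the fixed space of an involution $\theta$ of $G$. Write
$\g=\fk+\p$, let $\pi:\g\to\p$ be the projection, and put $o=eK$. Fix a
nondegenerate symmetric bilinear form on $\g$, invariant under $G$ and
$\theta$, which on each simple ideal is a positive multiple of the Killing
form.

We use the standard structure theory of involutions \cite{Vust,Richardson}.
Let $A$ be a maximal $\theta$-anisotropic torus, $r=\dim A$, $M=Z_K(A)$ and
$W=N_K(A)/M$. Choose a maximal torus $T\supset A$ and a Borel subgroup $B=TU$
with $\fb=(\fb\cap\m)+\fa+\n$, where $\n$ is the sum of the positive restricted
root spaces. Then $\g=\fk\oplus\fa\oplus\n$. Thus $\pi$ is injective on
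$\fa+\n$, and $K^0B$ is open in $G$. Let $U_M\subset K^0$ be the maximal
unipotent subgroup of $M^0$ contained in $U$. We have
\begin{equation}\label{comp}
K=K^0\,(T\cap K).
\end{equation}
Indeed, $K$ preserves the open double coset $K^0B$, so $K=K^0(K\cap B)$. For
$k\in K$ the map $\Ad k$ commutes with $\theta$, so $k^{-1}\theta(k)$ is
central. Hence $K\cap B\subset B\cap\theta(B)=TU_M$, which gives (\ref{comp}).

Let $\alpha_j$ be the simple roots, with Chevalley generators $e_j,f_j$. For a
weight $\lambda$ put $\lambda_j=\langle\lambda,\alpha_j^\vee\rangle$. Write
$\lambda>\mu$ if $\lambda-\mu$ is a nonempty sum of positive roots. For
dominant $\lambda$ let $V_\lambda$ be the irreducible module with highest
weight vector $v_\lambda$. Let $\Lambda_K$ be the lattice of characters of $T$
that are trivial on $T\cap K$, and $\Lambda_K^+$ its set of dominant elements.

As in the Satake diagram, a node $j$ is \emph{black} if $\alpha_j$ is a root of
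$\m$, and \emph{white} otherwise. It is \emph{real} if
$\theta\alpha_j=-\alpha_j$, and then we normalize so that $\theta f_j=e_j$. For
white $j$ put $\kappa_j=f_j+\theta f_j\in\fk$ and
\[
q_{j,\lambda}(x)=\prod_{k=0}^{\lambda_j}(x-\lambda_j+2k)\quad(j\text{ real}),
\qquad q_{j,\lambda}(x)=x^{\lambda_j+1}\quad(j\text{ not real}).
\]
If $j$ is white and not real, then $[f_j,\theta f_j]=0$
\cite[Prop.~1.11]{Kostant}. Every $\nu\in\Lambda_K$ satisfies $\theta\nu=-\nu$,
so $\nu_j=0$ for black $j$. For real $j$ the integer $\nu_j$ is even, since
$\alpha_j^\vee(-1)$ lies in the one-parameter group generated by $\kappa_j$.

\begin{prop}[Kostant]\label{kostant.prop}
Let $E$ be a finite-dimensional $K$-module and $\lambda$ a dominant weight. The
map $L\mapsto L(v_\lambda)$ is an isomorphism of $\Hom_K(V_\lambda,E)$ onto the
space $E(\lambda)$ of $U_M$-fixed vectors $u\in E$ that have weight $\lambda$
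under $T\cap K$ and satisfy $q_{j,\lambda}(\kappa_j)u=0$ for all white $j$.
\end{prop}

For semisimple $\g$ and connected $K$ this is \cite[Theorems 0.1, 0.5 and
Lemma 1.4]{Kostant}. The weight condition accounts for the center of $\g$ and,
by (\ref{comp}), for the components of $K$. The case $E=\C$ is the
Cartan--Helgason theorem:
\[
\C[G/K]=\bigoplus_{\nu\in\Lambda_K^+}\iota_\nu(V_\nu),
\]
where the $G$-map $\iota_\nu$ is normalized so that
$\chi_\nu=\iota_\nu(v_\nu)$ has the value $1$ at $o$.

\subsection{Highest weight vector fields}

As in \cite[Prop.~2.1]{AG}, we identify a vector field on $G/K$ with a regular
map $\Phi:G\to\p$ such that $\Phi(gk)=\Ad(k)^{-1}\Phi(g)$ for $k\in K$. Its
value at $gK$ is tangent to the curve $g\exp(t\Phi(g))K$. For
$u\in\p(\lambda)$ let $L_u:V_\lambda\to\p$ be the $K$-map with
$L_u(v_\lambda)=u$. For $\xi\in V_\lambda$ let $Z_{\lambda,u}(\xi)$ be the
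vector field given by
\[
\Phi(g)=L_u(g^{-1}\xi).
\]
By Frobenius reciprocity, $u\otimes\xi\mapsto Z_{\lambda,u}(\xi)$ is an
isomorphism
\begin{equation}\label{frob}
\bigoplus_\lambda\ \p(\lambda)\otimes V_\lambda\ \cong\ \X(G/K).
\end{equation}
Here $Z_{\lambda,u}(v_\lambda)$ is the unique highest weight field of weight
$\lambda$ whose value at $o$ is $u$. For example, let $\mu\in\Lambda_K^+$ and
let $\mu^\sharp\in\fa$ be dual to $\mu$. Since $\chi_\mu(uaK)=a^{-\mu}$ for
$u\in U$ and $a\in A$, we have
\begin{equation}\label{grad}
\grad\iota_\mu(\xi)=-Z_{\mu,\mu^\sharp}(\xi).
\end{equation}

Choose a basis $h_1,\dots,h_r$ of $\fa$ consisting of the basis of
$\fa\cap[\g,\g]$ dual to the simple restricted roots, together with central
elements. Choose root vectors $e_\gamma$.

\begin{dfn}
Let $\B$ consist of $h_1,\dots,h_r$ and of those root vectors $e_\gamma\in\n$
that commute with $e_j$ for all black $j$. For $b\in\B$ let $\wt b$ be its
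$T$-weight, and let $n_j(b)$ be the largest $n$ with $(\ad f_j)^nb\ne0$. Put
\[
S_b=\{\lambda\in\wt b+\Lambda_K:\ \lambda_j\ge n_j(b)\text{ for all }j\}.
\]
\end{dfn}

Thus $n_j(h_i)$ is $0$ or $1$ according as $\alpha_j(h_i)$ vanishes or not, and
$n_j(e_\gamma)$ is the largest $n$ such that $\gamma-n\alpha_j$ is a root. By
the theory of $\mathfrak{sl}_2$, the inequalities defining $S_b$ say that
$\nu=\lambda-\wt b$ is dominant and that $(\ad e_j)^{\nu_j+1}b=0$ for all $j$.

We recall from \cite[Theorem 2.1]{PRV} the following fact. Let $\gamma$ be a
root or zero, and let $\nu$ and $\lambda=\nu+\gamma$ be dominant. A highest
weight vector of weight $\lambda$ in $V_\nu\otimes\g$ has the form
\begin{equation}\label{prv}
v_\nu\otimes y+(\text{terms whose second factor has weight}>\gamma),
\end{equation}
and assigning $y$ to it is a linear isomorphism onto
\[
N_{\nu,\gamma}=\{y\in\g_\gamma:\ (\ad e_j)^{\nu_j+1}y=0\text{ for all }j\}.
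\]

Let $\M=\C[G/K]\otimes\g$, viewed as the space of regular maps $G/K\to\g$. For
$b\in\B$ and $\lambda\in S_b$ we define $y_{b,\lambda}\in\fa+\n$ as follows. If
$b=h_i$, put $y_{b,\lambda}=h_i$. If $b=e_\gamma$, put $y_{b,\lambda}=\phi(o)$,
where $\phi\in\iota_\nu(V_\nu)\otimes\g$ is the highest weight vector
(\ref{prv}) with $\nu=\lambda-\gamma$ and $y=e_\gamma$. In both cases
\begin{equation}\label{tri}
y_{b,\lambda}=b+(\text{vectors of weight}>\wt b).
\end{equation}
Put $u_{b,\lambda}=\pi(y_{b,\lambda})$.

\begin{thm}\label{hw.thm}
For every dominant $\lambda$, the vectors $u_{b,\lambda}$, where $b$ runs over
the elements of $\B$ with $\lambda\in S_b$, form a basis of $\p(\lambda)$.
\end{thm}

\begin{proof}
Let $\M_\lambda$ be the space of highest weight vectors of weight $\lambda$ in
$\M$. Evaluation at $o$ is an isomorphism $\M_\lambda\to\g(\lambda)$. We have
$\M_\lambda=\bigoplus_\gamma\M_{\lambda,\gamma}$, where $\gamma$ runs over the
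weights of $\g$ with $\nu=\lambda-\gamma\in\Lambda_K^+$, and
$\M_{\lambda,\gamma}\cong N_{\nu,\gamma}$ lies in $\iota_\nu(V_\nu)\otimes\g$.
By (\ref{prv}), evaluation maps
$\M_\lambda^+=\bigoplus_{\gamma\ge0}\M_{\lambda,\gamma}$ onto
$\g(\lambda)\cap\fb$. Hence
\begin{equation}\label{dim}
\dim\big(\g(\lambda)\cap\fb\big)=\sum_{\gamma\ge0,\
\lambda-\gamma\in\Lambda_K^+}\dim N_{\lambda-\gamma,\gamma}.
\end{equation}

We first claim that
\begin{equation}\label{onto}
\pi\big(\g(\lambda)\cap\fb\big)=\p(\lambda).
\end{equation}
Write $\M=\mathcal P\oplus\mathcal K$, where the values at $gK$ lie in
$\Ad(g)\p$ and in $\Ad(g)\fk$ respectively. Let $\Omega$ be the Casimir
operator for the action of $G$ on $\M$, let $\Delta$ be the Casimir operator
acting on the factor $\C[G/K]$ only, and put $Q=\Omega-\Delta$. On
$\M_{\lambda,\gamma}$ the operator $Q$ is the scalar
$(\gamma,\lambda+\nu+2\rho)$, which is negative when $\gamma<0$.

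Moreover $Q\mathcal P\subset\mathcal K$. By equivariance it suffices to check
this at $o$. Let $\{x_k\}$ and $\{w_l\}$ be orthonormal bases of $\fk$ and
$\p$, let $\phi\in\mathcal P$, and put $u=\phi(o)$. Since $K$ fixes $o$,
\[
(Q\phi)(o)=\sum_k(\ad x_k)^2u+\sum_l(\ad w_l)^2u
-2\sum_l\Big[w_l,\ \frac{d}{dt}\phi(\exp(tw_l)K)\Big|_{t=0}\Big].
\]
The derivative lies in $[w_l,u]+\p$. So the $\p$-component of $(Q\phi)(o)$ is
\[
\sum_k(\ad x_k)^2u-\sum_l(\ad w_l)^2u .
\]
This vanishes, because the product of either sum with $u'\in\p$ equals
$-\sum_{k,l}([x_k,u],w_l)\,([x_k,u'],w_l)$.

Take a $\theta$-stable compact form $G_c$ of $G$ and a hermitian inner product
on $\g$ invariant under $G_c$ and $\theta$. Integration over $G_c$ gives an
inner product on $\M$ for which $\mathcal P\perp\mathcal K$ and the spaces
$\M_{\lambda,\gamma}$ are mutually orthogonal. Suppose that
$\phi\in\mathcal P\cap\M_\lambda$ is orthogonal to the projection of
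$\M_\lambda^+$ into $\mathcal P$. Then $\phi$ is orthogonal to $\M_\lambda^+$,
so it lies in $\bigoplus_{\gamma<0}\M_{\lambda,\gamma}$, where $Q$ is negative
definite. But $Q\phi\in\mathcal K$ is orthogonal to $\phi$. Hence $\phi=0$.
Thus $\M_\lambda^+$ projects onto $\mathcal P\cap\M_\lambda$, and evaluation at
$o$ gives (\ref{onto}).

We next claim that $N_{\nu,\gamma}\subset\g(\lambda)$ whenever
$\nu=\lambda-\gamma\in\Lambda_K^+$ and $\gamma$ is zero or a positive root of
$\m$. Let $y\in N_{\nu,\gamma}$. It has weight $\lambda$ under $T\cap K$, and it
is $U_M$-fixed because $\nu_j=0$ for black $j$. Let $j$ be white. If $j$ is
real, then $\lambda_j=\nu_j$ is even. Hence $q_{j,\lambda}(0)=0$ in all cases.
If $\gamma$ is a root of $\m$, then $[f_j,y]=0$ and $\theta y=y$, so
$[\kappa_j,y]=0$ as required.

Now let $\gamma=0$. Then $N_{\lambda,0}$ is the common kernel in $\ft$ of the
roots orthogonal to $\lambda$, and it is $\theta$-stable because
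$\theta\lambda=-\lambda$. There are three cases.
\begin{enumerate}
\item[(a)] If $\lambda_j=0$, then $y$ commutes with $f_j$ and $\theta f_j$.
\item[(b)] If $\lambda_j>0$ and $j$ is not real, then $(\ad\kappa_j)^2y=0$,
since $f_j$ and $\theta f_j$ commute.
\item[(c)] If $\lambda_j>0$ and $j$ is real, then $\ad\kappa_j$ is semisimple
on $\ft+\C e_j+\C f_j$, and its eigenvalues $0,\pm2$ are roots of
$q_{j,\lambda}$.
\end{enumerate}
In each case $q_{j,\lambda}(\ad\kappa_j)y=0$, which proves the claim.

The space $N_{\lambda,0}$ is the sum of its intersections with $\m$ and $\fa$,
and the latter has the basis $\{h_i:\lambda\in S_{h_i}\}$. A root $\gamma$ of
$\n$ contributes to (\ref{dim}) exactly when $e_\gamma\in\B$ and
$\lambda\in S_{e_\gamma}$, and then it contributes $1$. By (\ref{tri}) and
(\ref{dim}), the space $\g(\lambda)\cap\fb$ therefore has a basis consisting of
elements of $\m$ and of the vectors $y_{b,\lambda}$. Since $\pi$ kills $\m$ and
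is injective on $\fa+\n$, the theorem follows from (\ref{onto}).
\end{proof}

For $\lambda\in S_b$ we abbreviate $Z^b_\lambda=Z_{\lambda,u_{b,\lambda}}$.

\begin{NB}
For $b=e_\gamma$ these fields are combinations of Killing fields. Suppose that
the embedding $V_\lambda\to\iota_\nu(V_\nu)\otimes\g$ given by $\phi$ sends
$\xi$ to $\sum F_k\otimes x_k$. Then $Z^b_\lambda(\xi)=\sum F_k\,\hat x_k$,
where $\hat x$ is the vector field on $G/K$ generated by $x\in\g$.
\end{NB}

\section{$H$-invariant vector fields}\label{inv.sec}

\subsection{Spherical subgroups}

Let $H\subset G$ be spherical, that is, a closed subgroup with an open orbit on
$G/B$. Then $\dim V_\lambda^H\le1$ for all $\lambda$. Let $\Lambda_H^+$ be the
monoid of dominant $\lambda$ with $V_\lambda^H\neq0$, and let $\xi_\lambda$ span
$V_\lambda^H$. For $H=K$ this agrees with the earlier notation. Put
\[
\Gamma^+=\Lambda_H^+\cap\Lambda_K^+,\qquad S_b^H=S_b\cap\Lambda_H^+,\qquad
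\varphi_\mu=\iota_\mu(\xi_\mu)\quad(\mu\in\Gamma^+).
\]
The $\varphi_\mu$ are a vector space basis of $\J_H$, and
$S_b^H+\Gamma^+\subset S_b^H$.

We say that $\varphi\in\J_H$ has \emph{degree} $\mu$ if it is a nonzero
multiple of $\varphi_\mu$ plus isotypic components of highest weight $<\mu$.
Likewise, $Z\in\X(G/K)^H$ has \emph{leading term} $(\lambda,u)$, where
$u\neq0$, if it is a nonzero multiple of $Z_{\lambda,u}(\xi_\lambda)$ plus
components of highest weight $<\lambda$.

\begin{lem}\label{lead.lem}\
\begin{enumerate}
\item[(i)] Degrees add under multiplication. If $\varphi$ has degree $\mu$ and
$Z$ has leading term $(\lambda,u)$, then $\varphi Z$ has leading term
$(\lambda+\mu,u)$.
\item[(ii)] Consider a family of elements of $\X(G/K)^H$ with leading terms.
Suppose that for each $\lambda\in\Lambda_H^+$ the vectors $u$ in the leading
terms of weight $\lambda$ form a basis of $\p(\lambda)$. Then the family is a
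$\C$-basis of $\X(G/K)^H$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Consider the $G$-map $\xi\otimes\eta\mapsto
\iota_\mu(\xi)Z_{\lambda,u}(\eta)$ on $V_\mu\otimes V_\lambda$. On the Cartan
component it equals $Z_{\lambda+\mu,u}$, as we see by evaluating the image of
$v_\mu\otimes v_\lambda$ at $o$. All other components have smaller highest
weight. The Cartan product of $\xi_\mu$ and $\xi_\lambda$ is $H$-fixed. It is
nonzero, being a product of nonzero sections of line bundles on $G/B$. The same
argument applies to two functions.

(ii): This follows from (\ref{frob}) by triangularity, since only finitely many
dominant weights lie below a given one.
\end{proof}

\begin{thm}\label{gen.thm}
Let $G$ be connected reductive, $K$ a symmetric subgroup and $H$ a spherical
subgroup. For each $b\in\B$ choose $\Sigma_b\subset S_b^H$ with
$S_b^H=\Sigma_b+\Gamma^+$. Then the vector fields
\[
Z^b_\lambda(\xi_\lambda),\qquad b\in\B,\ \lambda\in\Sigma_b,
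\]
generate the $\J_H$-module $\X(G/K)^H$. If each $\Sigma_b$ has at most one
element, they are a free basis.
\end{thm}

\begin{proof}
For each $b$ and each $\lambda\in S_b^H$, fix a decomposition
$\lambda=\lambda'+\mu$ with $\lambda'\in\Sigma_b$ and $\mu\in\Gamma^+$. By
Lemma~\ref{lead.lem}(i) the field $\varphi_\mu Z^b_{\lambda'}(\xi_{\lambda'})$
has leading term $(\lambda,u_{b,\lambda'})$. Fix $\lambda$ and let $b$ vary.
The vectors $u_{b,\lambda'}\in\p(\lambda)$ are linearly independent by
(\ref{tri}), and their number is $\dim\p(\lambda)$ by Theorem~\ref{hw.thm}. By
Lemma~\ref{lead.lem}(ii), the chosen products are a $\C$-basis of
$\X(G/K)^H$. If each $\Sigma_b$ has at most one element, every product of a
$\varphi_\mu$ with a generator occurs exactly once in this basis. Hence the
generators are free.
\end{proof}

The monoid $\Lambda_H^+$ is the set of lattice points of a rational polyhedral
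cone, so by Gordan's lemma the sets $\Sigma_b$ can be taken finite.

\subsection{Free generators}

In this subsection $G$ is semisimple and simply connected, with fundamental
weights $\varpi_j$. Then $K=G^\theta$ is connected. The monoid $\Lambda_K^+$ is
generated by the following weights \cite{Sugiura}: $2\varpi_j$ for real $j$,
$\varpi_j+\varpi_{j'}$ for white nodes joined by an arrow of the Satake
diagram, and $\varpi_j$ for the other white nodes. The \emph{supports}
$\{j:\lambda_j\ne0\}$ of these generators are pairwise disjoint.

\begin{thm}\label{free.thm}
Let $G$ be semisimple and simply connected and let $K=G^\theta$. Let $H$ be the
fixed group of any involution of $G$ or, more generally, a spherical subgroup
such that $\Lambda_H^+$ is generated by weights with pairwise disjoint
supports. Then:
\begin{enumerate}
\item[(i)] $\Gamma^+$ is generated by weights $\omega_c$ with pairwise disjoint
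supports, and $\J_H$ is the polynomial ring on the functions
$\varphi_{\omega_c}$.
\item[(ii)] Each nonempty $S_b^H$ equals $\lambda^b+\Gamma^+$ for a unique
weight $\lambda^b$. The fields $Z_b=Z^b_{\lambda^b}(\xi_{\lambda^b})$ are a free
basis of $\X(G/K)^H$ over $\J_H$.
\item[(iii)] The gradients of the $\varphi_{\omega_c}$ are part of a free
basis.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Lambda_H$ be the lattice generated by $\Lambda_H^+$, and put
$\Gamma=\Lambda_H\cap\Lambda_K$. Since the supports are disjoint, $\Lambda_H^+$
is the set of all dominant elements of $\Lambda_H$.

Join two nodes if both lie in the support of one generator of $\Lambda_H^+$ or
of $\Lambda_K^+$, and consider the connected classes of nodes. Both lattices
are direct sums over the classes, and hence so is $\Gamma$. The coordinates of
an element of $\Gamma$ at two joined nodes are in a fixed positive ratio. So
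the summand of $\Gamma$ belonging to a class $c$ is either zero or generated by
a dominant weight $\omega_c$ with support $c$. Let $\mathcal C$ be the set of
classes of the second kind. Then
$\Gamma^+=\bigoplus_{c\in\mathcal C}\N\omega_c$. By Lemma~\ref{lead.lem}(i) the
monomials in the $\varphi_{\omega_c}$ have each degree in $\Gamma^+$ exactly
once, so they are a basis of $\J_H$. This proves (i).

Suppose that $\lambda^0\in S_b^H$. Then
\begin{equation}\label{coset}
S_b^H=\{\lambda\in\lambda^0+\Gamma:\ \lambda_j\ge n_j(b)\text{ for all }j\}.
\end{equation}
For $\lambda=\lambda^0+\sum m_c\omega_c$ these inequalities amount to one lower
bound on each $m_c$. Taking every $m_c$ minimal gives $\lambda^b$, and
Theorem~\ref{gen.thm} gives (ii).

Let $c\in\mathcal C$. If $\alpha_j(h_i)\ne0$ for some $j\in c$, then
$\lambda^{h_i}=\omega_c$. The vector $\omega_c^\sharp$ is a nonzero combination
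of these $h_i$. By (\ref{grad}), $\grad\varphi_{\omega_c}$ is a nonzero
combination of the corresponding $Z_{h_i}$ with constant coefficients, and it
can replace one of them. This proves (iii).
\end{proof}

\subsection{Two symmetric subgroups}

Now let $G$ again be any connected reductive group, and let $H$ be a symmetric
subgroup for an involution $\sigma$. Conjugating a Borel pair adapted to
$\sigma$ into $(T,B)$, we regard $\Lambda_H$ as a lattice of characters of $T$.
Its dominant elements form $\Lambda_H^+$. Put $\Gamma=\Lambda_H\cap\Lambda_K$,
so that (\ref{coset}) still holds. The vector space $\C[S_b^H]$ with basis
$S_b^H$ is a module over the monoid algebra $\C[\Gamma^+]$.

\begin{thm}\label{two.thm}
Let $H$ and $K$ be any symmetric subgroups of a connected reductive group $G$.
There are compatible isomorphisms of algebras and of modules
\[
\J_H\cong\C[\Gamma^+],\qquad \X(G/K)^H\cong\bigoplus_{b\in\B}\C[S_b^H].
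\]
The following are equivalent:
\begin{enumerate}
\item[(i)] $\X(G/K)^H$ is a free $\J_H$-module;
\item[(ii)] $\X(G/K)^H$ is a projective $\J_H$-module;
\item[(iii)] $\J_H$ is a regular ring;
\item[(iv)] $\Gamma^+\cong\N^m\times\Z^n$ for some $m,n\geq0$.
\end{enumerate}
When they hold, each nonempty $S_b^H$ is a translate of $\Gamma^+$, so that
Theorem~{\rm\ref{gen.thm}} gives an explicit basis.
\end{thm}

\begin{proof}
Let $G'$ be the simply connected cover of the derived group and $T_0$ the
connected center. Both involutions lift to $G'\times T_0$. Replacing $G$ by
this group, and $H$, $K$ by their preimages, changes none of the objects in the
statement.

We mark the objects attached to the identity components $H^0$ and $K^0$ by a
subscript $0$. These groups are products of subgroups of $G'$ and $T_0$.
Theorem~\ref{free.thm} for $G'$ therefore gives
\[
\Gamma_0^+=\Xi\oplus\bigoplus_{c\in\mathcal C}\N\omega_c ,
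\]
where $\Xi$ is a lattice of characters of $T_0$. It also shows that each
nonempty $S^H_{b,0}$ has the form $\lambda^b+\Gamma_0^+$. For
$\mu=\chi+\sum m_c\omega_c\in\Gamma_0^+$ put
$\varphi^\mu=\chi^{-1}\prod\varphi_{\omega_c}^{m_c}$. This function has degree
$\mu$, and $\varphi^\mu\varphi^{\mu'}=\varphi^{\mu+\mu'}$. By
Theorem~\ref{gen.thm}, the $\varphi^\mu$ and the $\varphi^\mu Z_b$ are
$\C$-bases of $\C[G/K^0]^{H^0}$ and of $\X(G/K^0)^{H^0}$.

On these spaces $H$ acts by left translation and $T\cap K$ by right
translation. By (\ref{comp}), the invariants are $\J_H$ and $\X(G/K)^H$. An
element $t\in T\cap K$ acts on $\iota_\nu(V_\nu)$ by the scalar $t^{-\nu}$. It
acts on the fields $Z^b_\lambda(\xi)$ by $t^{\wt b-\lambda}$. For $b=e_\gamma$
this holds because these fields come from $\iota_\nu(V_\nu)\otimes\g$ with
$\nu=\lambda-\gamma$. For $b=h_i$ it holds because $\Ad t$ fixes $h_i$. The
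group $H$ acts by a character on each line $V_\lambda^{H^0}$. So all
$\varphi^\mu$ and $\varphi^\mu Z_b$ are eigenvectors for $H$, and such a vector
is fixed exactly when its leading component is fixed.

It follows that $\varphi^\mu$ is invariant if and only if $\mu\in\Gamma^+$.
Likewise $\varphi^\mu Z_b$ is invariant if and only if $\lambda=\lambda^b+\mu$
lies in $\Lambda_H^+$ and in $\wt b+\Lambda_K$, that is, in $S_b^H$. This gives
the two isomorphisms.

The lattice $\Gamma$ has finite index in $\Gamma_0$. Let $\ell_c:\Gamma\to\Z$
be the surjective homomorphism that is a positive multiple of the coordinate
$m_c$. The $\ell_c$ are linearly independent, and $\Gamma^+$ is defined in
$\Gamma$ by the inequalities $\ell_c\ge0$. By the smoothness criterion for
toric varieties \cite[Theorem 1.3.12]{CLS}, both (iii) and (iv) are equivalent
to the surjectivity of
\[
\ell=(\ell_c):\Gamma\longrightarrow\Z^{\mathcal C}.
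\]
By (\ref{coset}), a nonempty $S_b^H$ is defined by one lower bound on each
$\ell_c(\lambda-\lambda^0)$. If $\ell$ is surjective, these bounds are attained
simultaneously. So $S_b^H$ is a translate of $\Gamma^+$ and (i) holds. Clearly
(i) implies (ii).

Finally assume (ii). Let $c\in\mathcal C$ and $j\in c$. The node $j$ is white
for $\theta$, so $\alpha_j(h_i)\neq0$ for some $i$. Then
\[
S^H_{h_i}=\{\mu\in\Gamma^+:\ \ell_c(\mu)\ge1\}.
\]
Thus the summand $\C[S^H_{h_i}]$ is the ideal of the torus-stable prime divisor
attached to $\ell_c$. Since the summand is projective, the divisor is Cartier.
A torus-stable Cartier divisor on an affine toric variety is the divisor of a
character $\mu\in\Gamma$ \cite[Prop.~4.2.2]{CLS}. For this character
$\ell(\mu)$ is the $c$-th unit vector. Hence $\ell$ is surjective.
\end{proof}

\subsection{The case $H=K$}

Consider the $\theta$-stable simple ideals of $\g$ in which $\fk$ has nonzero
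center. In each of them this center is spanned by an element $J_s$ with
$(\ad J_s)^2=-1$ on the corresponding part of $\p$. We call the ideal
\emph{hermitian} if $K$ fixes $J_s$, which is automatic for connected $K$. Let
$J$ be the sum of the $J_s$ over the hermitian ideals. Then
\begin{equation}\label{pM}
\p^M=\fa\oplus[J,\fa].
\end{equation}
For simple $\g$ and connected $K$ this is \cite[Lemma 5.7 and
Prop.~5.14]{BJ}. It is clear for the center of $\g$, and for two simple ideals
interchanged by $\theta$, where $M$ contains a diagonal maximal torus. If $K$
does not fix $J_s$, then by (\ref{comp}) some element of $T\cap K\subset M$
acts by $-1$ on $J_s$, and hence on $[J_s,\fa]$. So (\ref{pM}) holds in
general.

Let $\bar A=A/(A\cap K)$. This torus has character group $\Lambda_K$, and each
$W$-orbit in $\Lambda_K$ contains exactly one dominant weight.

\begin{thm}\label{KK.thm}\
\begin{enumerate}
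\item[(i)] For all $G$ and $K$, the restriction $\Phi\mapsto\Phi|_A$ is an
isomorphism of $\X(G/K)^K$ onto the space $\Mor_W(\bar A,\p^M)$ of
$W$-equivariant regular maps.
\item[(ii)] Assume that $\g$ is simple and that $\J_K$ is a polynomial ring on
$\varphi_1,\dots,\varphi_r$, as is the case for simply connected $G$ and
$K=G^\theta$. Put $X_i=\grad\varphi_i$ and $Y_i=(\ad J)X_i$. Then
$\X(G/K)^K$ has the $\J_K$-basis $X_1,\dots,X_r$ if $J=0$, and the basis
$X_1,\dots,X_r,Y_1,\dots,Y_r$ if $J\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\lambda\in\Lambda_K^+$, and write $\xi_\lambda=\sum_\mu\xi^\mu$ as a sum
of $T$-weight vectors. The weights $\mu$ lie in $\Lambda_K$, so this is also
the decomposition under $A$. Hence $N_K(A)$ permutes the $\xi^\mu$ as $W$
permutes the weights. If $B^-$ is the opposite Borel subgroup, then $B^-K$ is
open, so $B^-\xi_\lambda$ spans $V_\lambda$. Thus $\xi^\lambda\ne0$, and we may
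assume that $\xi^\lambda=v_\lambda$. Then $v_\lambda$ is fixed by the preimage
in $N_K(A)$ of the stabilizer $W_\lambda$. It follows that
$\p(\lambda)\subset(\p^M)^{W_\lambda}$.

Conversely, $\fa^{W_\lambda}$ is spanned by the $h_i$ with
$\lambda\in S_{h_i}$. It therefore lies in $\p(\lambda)$ by
Theorem~\ref{hw.thm}. Also $\p(\lambda)$ is stable under the $K$-map $\ad J$.
With (\ref{pM}) we obtain
\begin{equation}\label{plam}
\p(\lambda)=(\p^M)^{W_\lambda}=\fa^{W_\lambda}\oplus[J,\fa^{W_\lambda}].
\end{equation}

A $K$-invariant $\Phi$ satisfies $\Phi(kak^{-1})=\Ad(k)\Phi(a)$, so it
restricts to an element of $\Mor_W(\bar A,\p^M)$. Such an element
$\sum a^{-\mu}u_\mu$ is determined by its coefficients $u_\lambda$ with
$\lambda$ dominant, and these are arbitrary in $(\p^M)^{W_\lambda}$. The
restriction of $Z_{\lambda,u}(\xi_\lambda)$ is
\[
a^{-\lambda}u+\sum_{\mu<\lambda}a^{-\mu}L_u(\xi^\mu).
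\]
So (i) follows from (\ref{plam}) by triangularity. The same argument for
functions gives Richardson's isomorphism $\J_K\cong\C[\bar A]^W$.

In case (ii), the map $\ell$ in the proof of Theorem~\ref{two.thm} is
bijective. So $\Lambda_K^+$ has free generators $\omega_1,\dots,\omega_r$ such
that $\omega_i^\sharp$ is a multiple of $h_i$ and
$S_{h_i}=\omega_i+\Lambda_K^+$. The functions $\psi_i=\varphi_{\omega_i}$
generate $\J_K$. By (\ref{grad}), the field $\varphi_\mu\grad\psi_i$ has
leading term $(\mu+\omega_i,h_i)$. If $J\ne0$, its image under $\ad J$ has
leading term $(\mu+\omega_i,[J,h_i])$. By (\ref{plam}) and
Lemma~\ref{lead.lem}(ii), these fields form a $\C$-basis. This proves (ii) for
the generators $\psi_i$. The general case follows because the matrix
$(\partial\varphi_i/\partial\psi_k)$ is invertible over $\J_K$.
\end{proof}

\section{Lie algebra structure}\label{lie.sec}

\subsection{Leading terms of commutators}

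We regard a weight as a linear form on $\fa+\n$ that vanishes on $\n$, and we
write $\xi\eta\in V_{\lambda+\mu}$ for the Cartan product. The following
formula applies to the invariant fields of any subgroup, and it has no lower
terms for $H=U$.

\begin{prop}
Let $y,w\in\fa+\n$ with $\pi(y)\in\p(\lambda)$ and $\pi(w)\in\p(\mu)$. Put
$x=[y,w]-\mu(y)w+\lambda(w)y$. Then, modulo components of highest weight
$<\lambda+\mu$,
\[
[Z_{\lambda,\pi(y)}(\xi),\,Z_{\mu,\pi(w)}(\eta)]\equiv
Z_{\lambda+\mu,\pi(x)}(\xi\eta).
\]
\end{prop}

\begin{proof}
As in Lemma~\ref{lead.lem}, it suffices to take $\xi=v_\lambda$ and
$\eta=v_\mu$. The orbit map $(\exp\n)A\to G/K$ is \'etale. Under it
$Z_{\lambda,\pi(y)}(v_\lambda)$ lifts to $a^{-\lambda}$ times the
left-invariant field $y$. On this group
$[a^{-\lambda}y,a^{-\mu}w]=a^{-\lambda-\mu}x$.
\end{proof}

\subsection{The Lie algebra $\X(G/K)^K$}

We recall the structure of the hermitian ideals given by strongly orthogonal
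roots (\cite[Ch.~VIII, \S7]{Helgason}, \cite{Moore}). There are commuting
$\mathfrak{sl}_2$-triples $(E_k^+,C_k,E_k^-)$, $1\le k\le d$, with
$\theta E_k^+=-E_k^-$, such that the $C_k$ are an orthogonal basis of the part
of $\fa$ lying in the hermitian ideals. The group $W$ acts on the $C_k$ of each
ideal by all signed permutations. The elements
$R_k=\frac12(E_k^+-E_k^-)\in\fk$ satisfy
\[
[J,C_k]=[R_k,C_k]=-(E_k^++E_k^-).
\]
Let $\fr$ be the abelian algebra spanned by the $R_k$. Since
$[C_k,[J,C_k]]=-4R_k$, the group $M$ fixes the $R_k$ and $W$ permutes them.

\begin{thm}\label{lie.thm}
For all $G$ and $K$ there is an isomorphism of Lie algebras
\[
\X(G/K)^K\ \cong\ \X(\bar A)^W\ltimes\Mor_W(\bar A,\fr),
\]
where the bracket on the right is
$[(D,y),(D',y')]=([D,D'],\,Dy'-D'y)$. The field corresponding to $(D,y)$ has
the value $D_a+\widehat{y(a)}_{aK}$ at $aK$.
\end{thm}

\begin{proof}
The vector $E_k^+$ is an $A$-weight component of $[J,C_k]$, so it is fixed by
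$M$. Hence it is a root vector for a root $\gamma_k\in\Lambda_K$, and
$\gamma_k(C_l)=2\delta_{kl}$. The image of $-1\in\SL(2,\C)$ for the $k$-th
triple lies in $\exp(\C R_k)\subset K$. So $\lambda(C_k)$ is even for all
$\lambda\in\Lambda_K$. Therefore
\begin{equation}\label{split}
\Lambda_K=\Z\gamma_1\oplus\dots\oplus\Z\gamma_d\oplus\Lambda',
\end{equation}
where $\Lambda'$ consists of the elements that vanish on all $C_k$.

Write $a^{\gamma_k}=e^{t_k}$. The Killing field $\hat R_k$ at $aK$ corresponds
to the vector
\begin{equation}\label{rot}
\pi(\Ad(a^{-1})R_k)=\tfrac14(e^{-t_k}-e^{t_k})(E_k^++E_k^-)
=\tfrac12\sinh t_k\,[J,C_k].
\end{equation}
Consider a $W$-equivariant map $\frac12\sum w_k[J,C_k]$ on $\bar A$. Each $w_k$
is odd in $t_k$. By (\ref{split}) we can write $w_k=y_k\sinh t_k$ with $y_k$
regular, and $y=\sum y_kR_k$ is $W$-equivariant. Conversely, every
$y\in\Mor_W(\bar A,\fr)$ arises in this way. Since
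$\Mor_W(\bar A,\fa)=\X(\bar A)^W$, Theorem~\ref{KK.thm}(i) and (\ref{pM}) give
the stated linear bijection.

Consider the holomorphic map $\fr\times\bar A\to G/K$ that sends $(R,a)$ to
$\exp(R)aK$. Let $Z$ correspond to $(D,y)$. Since $Z$ is $K$-invariant and
$\fr\subset\fk$ is abelian, $Z$ is related under this map to the vector field
$(R,a)\mapsto(y(a),D_a)$. Related fields have related commutators. On
$\fr\times\bar A$ the commutator is given by the stated formula.
\end{proof}

The fields with $y=0$ are the flat fields of \cite{AG}. Thus all $K$-invariant
fields are flat if and only if $J=0$. This extends \cite[Theorem 3.1]{AG} to
arbitrary $G$ and $K$.

Now let $\g$ be simple and $J\neq0$, so that $d=r$. Scale the invariant form so
that $(C_k,C_k)=4$, and put $z_k=\cosh t_k$. By (\ref{split}), $\J_K$ is the
ring of symmetric polynomials in $z_1,\dots,z_r$. For $m\ge1$ put
\[
p_m=\sum_kz_k^m,\qquad X_m=\tfrac1m\grad p_m,\qquad Y_m=(\ad J)X_m ,
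\]
and let $p_0=r$.

\begin{cor}\label{herm.cor}
The fields $X_m,Y_m$ with $1\le m\le r$ are a $\J_K$-basis of $\X(G/K)^K$. For
all $m,n\ge1$,
\begin{align*}
[X_m,X_n]&=(n-m)(X_{m+n}-X_{m+n-2}), & X_mp_n&=n(p_{m+n}-p_{m+n-2}),\\
[X_m,Y_n]&=(n-1)(Y_{m+n}-Y_{m+n-2}), & Y_mp_n&=0,\\
[Y_m,Y_n]&=0,
\end{align*}
where terms with coefficient zero are omitted. For $m>r$ we have
$X_m=\sum_{i=1}^r(-1)^{i-1}\epsilon_iX_{m-i}$, where $\epsilon_i$ is the $i$-th
elementary symmetric function of the $z_k$, and likewise for $Y_m$.
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{KK.thm}(ii). Along $A$ the gradient of an
invariant lies in $\p^M$. It is orthogonal to the vectors (\ref{rot}), so it
lies in $\fa$. The fields $\partial/\partial t_k=C_k/2$ are orthonormal. Hence
$X_m$ and $Y_m$ correspond to the pairs
\[
\Big(\sum_kz_k^{m-1}(z_k^2-1)\frac{\partial}{\partial z_k},\ 0\Big)
\qquad\text{and}\qquad\Big(0,\ \sum_kz_k^{m-1}R_k\Big).
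\]
The commutators and the action on $p_n$ now follow from Theorem~\ref{lie.thm}
by differentiation. The recursion holds because each $z_k$ is a root of
$\prod_l(x-z_l)$.
\end{proof}

\section{Examples}\label{exa.sec}

\begin{exa}[Twisted conjugation]
Let $G_1$ be semisimple and simply connected, with a diagram automorphism
$\tau$. In $G=G_1\times G_1$ let $K$ be the diagonal and $H$ the graph of
$\tau$. The latter is the fixed group of the involution
$(x,y)\mapsto(\tau^{-1}y,\tau x)$, and it acts on $G/K\cong G_1$ by twisted
conjugation.

Write the dominant weights of $G$ as $(\lambda,-\mu)$, with $\lambda,\mu$
dominant for $G_1$. Then $\Lambda_K$ is defined by $\mu=\lambda$, and
$\Lambda_H$ by $\mu=\tau\lambda$. No root has the form $\lambda-\tau\lambda$,
because the sum of a $\tau$-orbit of roots is nonzero. So $S_b^H$ is empty for
every root vector $b$. By Theorem~\ref{free.thm}, the invariant fields have a
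basis with one element $Z_{h_j}$ for each node $j$ of $G_1$. Its weight is
given by the sum of the $\tau$-orbit of $\varpi_j$. For $\tau=1$ we recover
\cite[Theorem 4.1]{AG}.
\end{exa}

\begin{exa}[$E_6/F_4$]\label{e6.exa}
In Bourbaki's numbering the white nodes are $1$ and $6$, and
$\Lambda_K^+=\N\varpi_1+\N\varpi_6$. The set $\B$ consists of two coweights and
the root vectors of weights $\varpi_2$, $\varpi_3-\varpi_6$ and
$\varpi_5-\varpi_1$. The five sets $S_b$ are $\varpi_j+\Lambda_K^+$ for
$j=1,6,2,3,5$. Theorem~\ref{free.thm} gives the following table. The last
subgroup is spherical but not symmetric; for its weights see \cite{Kramer}.
\[
\begin{array}{l|l|l}
H&\text{generators of }\Gamma^+&\text{weights of the basis of }\X(G/K)^H\\
\hline
F_4&\varpi_1,\ \varpi_6&\varpi_1,\ \varpi_6\\
C_4&2\varpi_1,\ 2\varpi_6&2\varpi_1,\ 2\varpi_6\\
A_5A_1&\varpi_1+\varpi_6&\varpi_1+\varpi_6\ (\text{twice})\\
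D_5T_1&\varpi_1+\varpi_6&\varpi_1+\varpi_6\ (\text{twice}),\ \varpi_2\\
D_5&\varpi_1,\ \varpi_6&\varpi_1,\ \varpi_6,\ \varpi_2
\end{array}
\]
In the third row $H$ and $K$ are both semisimple, yet the gradients do not
generate.
\end{exa}

\begin{NB}
Theorem~\ref{free.thm} is false if $K$ is only assumed to be reductive and
spherical. Let $K=\SL(2,\C)$, embedded diagonally in $G=\SL(2,\C)^3$, and let
$H=U$. Then $\J_U=\C[(\C^2)^3]^K$ is a polynomial ring on three determinants,
and
\[
\X(G/K)^U=\Mor_K\big((\C^2)^3,\ \mathfrak{sl}_2\oplus\mathfrak{sl}_2\big).
\]
This graded module has rank $6$. Its lowest component, in degree two, has
dimension $12$. So it is not free.
\end{NB}

\end{document}
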